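\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\dmax}{\overline{\Delta}}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{A Short Proof that AC-Feasibility on Tree Networks is NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lehmann, Grastien, and Van Hentenryck showed that AC-feasibility is
NP-hard on tree networks, even on stars with one load and realistic
line parameters. This paper gives a shorter proof in the same
generality. With a suitable reference angle, the power balance at the
load becomes one complex equation that is free of line parameters. Its
real part forces a binary choice at every generator, and its imaginary
part is the partition problem.
\end{abstract}

\section*{Nomenclature}
\begin{tabular}{ll}
$k,m$ & buses\\
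$l$ & load at the center of the star\\
$g,b$ & conductance and susceptance\\
$\theta_k$ & phase angle of bus $k$\\
$\dmax$ & bound on phase angle differences\\
$\alpha$ & half of this bound\\
$p_{km},q_{km}$ & real and reactive flow from $k$ to $m$\\
$\hat p,\hat q$ & these flows at angle difference $-\dmax$\\
$P_k,Q_k$ & real and reactive demand\\
$\ii$ & imaginary unit
\end{tabular}

\section{Introduction}

Optimal power flow, like many other computations on power networks,
contains a decision problem known as \emph{AC-feasibility}: can the
generators be operated so that all demands are met under the AC power
flow equations?

On networks with cycles, the problem is strongly NP-hard, as shown by
Bienstock and Verma \cite{bv}. Trees, which model distribution
systems, admit a conic formulation \cite{jabr} and exact convex
relaxations under additional hypotheses (see, e.g., \cite{ltz}).
Lehmann, Grastien, and Van Hentenryck \cite{lgv} proved that the
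problem is nevertheless NP-hard on trees. They reduce subset sum to a
star network and analyze it with two lemmas, each obtained from a
chain of inequalities on tangents of half angles. The main one
compares the ratio of real to reactive flow at different angles. The
subject is also treated in Lehmann's thesis \cite{thesis} and in Low's
lectures \cite{low}. I have not examined those two treatments in
detail, and the comparisons below are with \cite{lgv}.

This paper proves the theorem of \cite{lgv} for the same networks and
parameters, again without upper bounds on generation. The ratio lemma
is replaced by the fact that $\cos\theta>\cos\alpha$ for
$|\theta|<\alpha\le\pi/2$, and the other lemma gets a proof without
computation.

\section{Problem Definition}

This section recalls the model of \cite{lgv}. Each bus is a load or a
generator, all voltage magnitudes equal one, and a bound
$0<\dmax\le\pi/2$ is given. A line $km$ with conductance $g\ge0$,
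susceptance $b\le0$, and angle difference $\delta=\theta_k-\theta_m$
carries the flows
\begin{align*}
p_{km}&=g(1-\cos\delta)-b\sin\delta,\\
q_{km}&=-b(1-\cos\delta)-g\sin\delta,
\end{align*}
or, in complex form,
\begin{equation}\label{eq:flow}
p_{km}+\ii q_{km}=(g-\ii b)\bigl(1-e^{\ii(\theta_k-\theta_m)}\bigr).
\end{equation}
AC-feasibility asks whether there are phase angles such that
\begin{align*}
\textstyle\sum_m (p_{km}+\ii q_{km})&=P_k+\ii Q_k &&\text{for each load }k,\\
\textstyle\sum_m p_{km}&\ge0 &&\text{for each generator }k,\\
|\theta_k-\theta_m|&\le\dmax &&\text{for each line }km,
\end{align*}
where the sums range over the neighbors of $k$. A load consumes real
power when $P_k<0$. Only differences of angles occur, so the angle of
one bus may be fixed at will.

\section{NP-Hardness on Star Networks}

This section proves hardness for stars with a single load. The star is
that of \cite{lgv}, with the target set to half of the total. It is
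classical that the flows \eqref{eq:flow} trace a circle, and the
corresponding picture for real flows is central to \cite{ltz}. The
simplification comes from cancelling the admittance $g-\ii b$ and
measuring angles from the \emph{middle} of the arc available to a
generator. In these coordinates the chord of the arc is vertical, and
the ratio lemma of \cite{lgv}, which says in effect that the arc lies
on one side of its chord, needs no calculation.

Fix $g\ge0$, $b\le0$, and $0<\dmax\le\pi/2$, and write
\begin{align*}
f(\delta)&:=g(1-\cos\delta)-b\sin\delta,\\
\hat p+\ii\hat q&:=(g-\ii b)\bigl(1-e^{-\ii\dmax}\bigr),
\end{align*}
so that $\hat p=f(-\dmax)$. As in \cite{lgv}, assume that $\hat p<0$,
which means that a line at its angle limit delivers real power. In
particular, $g-\ii b\neq0$. The following lemma, the counterpart of
\cite[Lemma~2]{lgv}, identifies the arc.

\begin{lemma}\label{lem:arc}
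For $|\delta|\le\dmax$, we have $f(\delta)\ge0\iff\delta\ge0$.
\end{lemma}
\begin{proof}
On $[0,\dmax]$, the terms $g(1-\cos\delta)$ and $-b\sin\delta$ are
both nonnegative. On $[-\dmax,0]$ they are both convex, so
$f(-\dmax)<0=f(0)$ gives $f<0$ on $[-\dmax,0)$.
\end{proof}

\begin{theorem}\label{thm:main}
AC-feasibility is NP-hard on trees. For every fixed $g$, $b$, and
$\dmax$ as above, it is NP-hard already on stars with one load, which
consumes real power, and with line parameters that are positive
integer multiples of $(g,b)$.
\end{theorem}

\begin{proof}
The \emph{partition} problem asks, given positive integers
$a_1,\dots,a_n$, whether there are signs $\sigma_k\in\{-1,1\}$ with
$\sum_k\sigma_ka_k=0$. It is NP-complete \cite[Problem SP12]{gj}.

Let $w:=\frac12\sum_ka_k$. Join each of the generators $1,\dots,n$ to
a load $l$, giving line $kl$ the conductance $a_kg$ and the
susceptance $a_kb$. The demand is $P_l+\ii Q_l:=w(\hat p+\ii\hat q)$,
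so $P_l<0$. Each line parameter and demand is a fixed constant times
$a_k$ or $w$, so the construction is polynomial.

Put $\alpha:=\dmax/2$ and fix $\theta_l:=-\alpha$. Generator $k$
produces $a_kf(\theta_k+\alpha)$. By Lemma~\ref{lem:arc}, its
generation and angle constraints together say exactly that
\begin{equation}\label{eq:arc}
-\alpha\le\theta_k\le\alpha.
\end{equation}
By \eqref{eq:flow}, the load constraint divided by $g-\ii b$ is
\[
\sum_ka_k\bigl(1-e^{-\ii\alpha}e^{-\ii\theta_k}\bigr)
=w\bigl(1-e^{-2\ii\alpha}\bigr).
\]
Since $\sum_ka_k=2w$, this is the same as
\begin{equation}\label{eq:load}
\sum_ka_ke^{-\ii\theta_k}=w\bigl(e^{\ii\alpha}+e^{-\ii\alpha}\bigr)
=\sum_ka_k\cos\alpha.
\end{equation}
The network is thus feasible if and only if \eqref{eq:arc} and
\eqref{eq:load} have a common solution.

\smallskip
\noindent
Case 1: a partition gives a solution.\\
If $\sum_k\sigma_ka_k=0$, then $\theta_k:=\sigma_k\alpha$ satisfies
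\eqref{eq:arc} and \eqref{eq:load}.

\smallskip
\noindent
Case 2: a solution gives a partition.\\
The real part of \eqref{eq:load} is
$\sum_ka_k(\cos\theta_k-\cos\alpha)=0$. By \eqref{eq:arc} no term is
negative, so every term vanishes and $\theta_k=\sigma_k\alpha$ for
some signs $\sigma_k$. The imaginary part now reads
$\sin\alpha\cdot\sum_k\sigma_ka_k=0$, and $\sin\alpha>0$.
\end{proof}

Two remarks complete the picture. The first concerns the encoding. For
arbitrary fixed parameters, the constants are written symbolically, as
in \cite{lgv}, and may be irrational, as noted in \cite{bv}. If $g$,
$b$, and $\tan\alpha$ are rational, then so are $\cos\dmax$,
$\sin\dmax$, $\hat p$, and $\hat q$. With the angle bound specified by
its cosine, the whole instance is then rational and the reduction
works in the ordinary bit model. These parameters are dense among all
admissible ones. For example, $g=1$, $b=-5$, and $\cos\dmax=40/41$
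(about $12.7^\circ$) give $\hat p=-44/41$ and $\hat q=14/41$.

The second is that the assumption $\hat p<0$ can be dropped if the
load is allowed to inject power. Suppose that $\hat p\ge0$ and
$g-\ii b\ne0$. Take instead $\alpha:=\dmax$, $\theta_l:=0$, and the
demand $2w(g-\ii b)(1-\cos\dmax)$. The angle and load constraints are
again \eqref{eq:arc} and \eqref{eq:load}, so Case~2 applies. So does
Case~1, because $f(\pm\dmax)\ge0$.

\section{Conclusion}

This paper has given a short proof of the theorem of Lehmann,
Grastien, and Van Hentenryck. Each generator chooses a point on a
circular arc, and the demand places the weighted mean of these points
at the midpoint of the chord. Only the two ends of the arc can then be
used, and they must carry equal weight. As in the original argument,
the voltage magnitudes are fixed and the hardness obtained is weak
NP-hardness.

\end{document}
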